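\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\bar{u}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Preconditioning for an HDG discretization of the generalized Stokes equations with arbitrary jumps in viscosity and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized Stokes equations with piecewise constant viscosity and density. The standard Schur complement preconditioner for two phases is due to Olshanskii, Peters and Reusken (Numer.\ Math., 105:159--191, 2006), and it has remained open whether it is uniform in the time step and in both jumps. We prove that it is uniform when the more viscous phase is also the denser one, and that it fails to be uniform when the jumps have opposite directions. We then construct a preconditioner that is uniform in all cases. It applies to a statically condensed, pressure-robust hybridized discontinuous Galerkin (HDG) method in two and three dimensions, with any number of polyhedral phases and on any fitted shape-regular mesh. For two phases it differs from the standard preconditioner only by two interface mass matrices. For more phases it includes a correction of rank at most the number of interfaces. No ordering of the coefficients is assumed, and neither fractional operators nor divergence penalties are used.
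\end{abstract}

\noindent\textbf{Key words.} Generalized Stokes equations, interface problems, preconditioning, hybridized discontinuous Galerkin methods, static condensation.

\noindent\textbf{AMS subject classifications.} 65F08, 65N30, 76D07.

\section{Introduction}

An implicit time step for the flow of immiscible fluids leads to a generalized Stokes problem in which the viscosity $\nu$ and the zeroth-order coefficient $\rho$, the density divided by the time step, both jump across interfaces. With $\rho$ a drag coefficient, the same equations describe Stokes--Brinkman flow. The coefficients can vary over many orders of magnitude, so a preconditioner should be insensitive to them as well as to the mesh.

For constant coefficients such a preconditioner is well understood. Cahouet and Chabard \cite{CC} approximated the inverse Schur complement by the sum of an inverse pressure mass matrix and an inverse pressure Laplacian. Uniform bounds are proved in \cite{BP,MW,MSW}, and versions for hybridized discontinuous Galerkin (HDG) methods are given in \cite{FK,HLR}. For two phases and $\rho=0$, a mass matrix weighted by $\nu^{-1}$ is uniform in the viscosity jump \cite{OR}. Olshanskii, Peters and Reusken \cite{OPR} combined this mass matrix with a Laplacian weighted by $\rho^{-1}$. Their preconditioner and its variants are widely used for two-phase flow \cite{GR,Cai,Bootland}. To our knowledge, however, no bound that is uniform in the time step and in both jumps has been proved for it. Related results concern the coupled Stokes--Darcy system, for which robust preconditioners have been built from fractional interface operators \cite{Holter,Boon} and for an HDG discretization \cite{HKLR}. One may also add a large divergence term to the velocity norm, as in \cite{XXX}, but this moves the difficulty into the velocity block.

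In this paper we answer two questions: is the standard preconditioner uniform, and if not, is there a uniform one made of equally simple parts? For two phases with $\nu_1\ge\nu_2$, we bound the condition number of the standard preconditioner by a multiple of
\begin{equation}\label{eq:theta}
 \theta:=\max\bigl\{1,\min\{\nu_1/\nu_2,\ \rho_2/\rho_1\}\bigr\}.
\end{equation}
The order $\theta$ is attained by the HDG method, and the loss of uniformity occurs already for the continuous problem. Our main result, Theorem~\ref{thm:main}, gives a preconditioner whose bounds depend on none of the coefficients, for any number of phases.

We build on the idea of Rhebergen and Wells \cite{RW22}.They eliminate the element pressure, test the remaining trace pressure with locally divergence-free velocities, and find that a trace mass matrix describes what is left. We use this idea on two scales. On mesh elements it gives the condensed system. On the scale of the phases we eliminate the pressure inside each phase by a local solve, which leaves a problem for the normal flux through the interfaces. For divergence-free velocities this flux is controlled in $L^2$, with weight $(\max\nu\,\max\rho)^{1/2}$. An interface mass matrix with this weight can therefore be added to the velocity block, and its inverse then couples the pressure Laplacians of the phases. The weight is reminiscent of Robin transmission conditions \cite{DQV} and of the norms in \cite{SZ}. The use of net interface fluxes as coarse unknowns comes from substructuring \cite{LW}.

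Section~\ref{sec:hdg} sets up the discretization and the condensed system. The preconditioners are analysed in Section~\ref{sec:prec}, examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:concl} concludes. The continuous problem is treated in Appendix~\ref{app}.

\section{HDG for the Stokes interface problem}\label{sec:hdg}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a Lipschitz polytope, partitioned into connected Lipschitz polytopes $\Omega_1,\dots,\Omega_N$. Let $\nu=\nu_i>0$ and $\rho=\rho_i>0$ on $\Omega_i$, and let $\varepsilon(u)$ be the symmetric gradient. We seek $u$ and $p$ with
\begin{equation}\label{eq:stokes}
 \rho u-\nabla\cdot(2\nu\varepsilon(u))+\nabla p=f,\qquad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The velocity and the traction are continuous between phases, and $p$ is determined up to a constant.

\subsection{Preliminaries}

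An \emph{interface} is a set $\Gamma=\partial\Omega_i\cap\partial\Omega_j$, $i\ne j$, of positive surface measure, and $\cG$ is the set of interfaces. We label the two sides $\Omega_\Gamma^\pm$ so that $\nu^+\ge\nu^-$, let $n_\Gamma$ point out of $\Omega_\Gamma^+$, and set
\[
 \nu_\Gamma:=\nu^+,\quad \rho_\Gamma:=\max\{\rho^+,\rho^-\},\quad H_\Gamma:=\operatorname{diam}\Gamma,\quad
 \ell_\Gamma:=\min\bigl\{H_\Gamma,(\nu_\Gamma/\rho_\Gamma)^{1/2}\bigr\}.
\]
In particular $\rho_\Gamma\ell_\Gamma^2\le\nu_\Gamma$.

Let $\cT$ be a conforming, shape-regular simplicial mesh, each element $K$ of which lies in one phase. It need not be quasi-uniform. The diameters of elements and facets are $h_K$ and $h_F$. The facets of the elements in $\Omega_i$ form the set $\cF_i$, and the facets contained in interfaces form the set $\cF_I$. For a facet $F\subset\Gamma$ we define the weight
\begin{equation}\label{eq:gamma}
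 \gamma_F:=\min\bigl\{\rho_\Gamma H_\Gamma,\ (\nu_\Gamma\rho_\Gamma)^{1/2},\ \nu_\Gamma/h_F\bigr\}.
\end{equation}
We call $F\subset\Gamma$ \emph{fine} if $h_F\le\ell_\Gamma$. Since $h_F\le H_\Gamma$,
\begin{equation}\label{eq:gamma2}
 \gamma_F=\rho_\Gamma\ell_\Gamma\ \text{ if $F$ is fine},\qquad
 \gamma_F=\nu_\Gamma/h_F\le\rho_\Gamma\ell_\Gamma\ \text{ otherwise}.
\end{equation}

Fix $k\ge1$. Let $V_h$ and $Q_h$ consist of the discontinuous piecewise $[P_k]^d$ and $P_{k-1}$ functions on $\cT$. Let $\bar V_h$ consist of the functions that are in $[P_k(F)]^d$ on each facet and vanish on $\partial\Omega$. Since the pressure jumps between phases, we give each phase its own trace pressure, as in \cite{CRW}:
\[
 \bar Q_h:=\bigl\{\bar q=(\bar q_1,\dots,\bar q_N):\ \bar q_i|_F\in P_k(F)\ \ \forall F\in\cF_i\bigr\}.
\]
We write $\bs v=(v,\bar v)\in\bs V_h:=V_h\times\bar V_h$. For a union of elements $D$ and for $r\in\bar Q_h$ we set
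\begin{gather*}
 |\bs v|_D^2:=\sum_{K\subset D}\bigl(\|\varepsilon(v)\|_K^2+h_K^{-1}\|v-\bar v\|_{\partial K}^2\bigr),\qquad
 \tn{\bs v}^2:=\sum_i\nu_i|\bs v|_{\Omega_i}^2+\|\rho^{1/2}v\|_\Omega^2,\\
 \|r\|_*^2:=\sum_i\sum_{F\in\cF_i}\nu_ih_F^{-1}\|r_i\|_F^2 .
\end{gather*}
For $q\in L^2(D)$ with mean zero, $\|q\|_{-1,D}$ is the supremum of $(q,\phi)_D/\|\nabla\phi\|_D$ over nonconstant $\phi\in H^1(D)$. The constants hidden in $\lesssim$ and $\simeq$ depend only on the partition, the shape regularity of $\cT$, the degree $k$ and the penalty parameter $\alpha$ below. They never depend on $\nu$, $\rho$ or the mesh size.

Besides standard inverse, trace and interpolation estimates, we need three known results.

\begin{theorem}\label{thm:known}
Let $D$ be $\Omega$ or one of the phases.
\begin{enumerate}
\item[(i)] \emph{\cite{GHH,CM}} For every $q\in L^2(D)$ with mean zero there is $z\in[H_0^1(D)]^d$ with $\nabla\cdot z=q$, $\|\nabla z\|_D\lesssim\|q\|_D$ and $\|z\|_D\lesssim\|q\|_{-1,D}$.
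\item[(ii)] \emph{\cite[Theorem 3.2]{EGSV}} Let $z\in H_0(\dv;D)$ have piecewise $P_{k-1}$ divergence. There is a Raviart--Thomas field $v\in V_h|_D\cap H_0(\dv;D)$ with $\nabla\cdot v=\nabla\cdot z$ and
\[
 \|z-v\|_K^2\lesssim\sum_{K'\subset D,\ \overline{K'}\cap\overline K\ne\emptyset}\ \min_{c\in\mathbb R^d}\|z-c\|_{K'}^2\qquad\forall K\subset D.
\]
\item[(iii)] \emph{\cite{KP}} For every $v\in V_h$ there is a continuous piecewise $[P_k]^d$ field $\tilde v$ on $D$ with
$\sum_{K\subset D}h_K^{-2}\|v-\tilde v\|_K^2\lesssim\sum_Fh_F^{-1}\|[v]\|_F^2$, where $[v]$ is the jump and $F$ runs over the interior facets of $D$.
\end{enumerate}
\end{theorem}

By (iii), inverse estimates and Korn's inequality on $\Omega_i$, every $\bs v\in\bs V_h$ admits $\tilde v\in[H^1(\Omega_i)]^d$ and a rigid motion $\xi$ such that
\begin{equation}\label{eq:korn}
 \|\nabla(\tilde v-\xi)\|_{\Omega_i}^2+\sum_{K\subset\Omega_i}h_K^{-1}\|v-\tilde v\|_{\partial K}^2\lesssim|\bs v|_{\Omega_i}^2 .
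\end{equation}

The analysis also uses a partition of each interface $\Gamma$ at the scale $\ell=\ell_\Gamma$, unrelated to $\cT$. Fix once a simplicial mesh $\cT_H$ of $\Omega$ that resolves the phases. Divide each facet of $\cT_H$ in $\Gamma$ uniformly into $\lceil H_\Gamma/\ell\rceil^{d-1}$ congruent simplices $\omega$, which we call \emph{cells}. They are shape regular and have diameter $\simeq\ell$.

Let $B_\omega$ be the ball of radius $c_*\ell$ about the barycentre of $\omega$. The constant $c_*$ depends only on $\cT_H$, and is so small that the doubled ball meets the facets of $\cT_H$ only inside $\omega$. The balls of all cells of all interfaces are then disjoint, and $\Gamma$ cuts $B_\omega$ into one half in $\Omega_\Gamma^+$ and one half in $\Omega_\Gamma^-$. Let $\psi_\omega\in C_c^\infty(B_\omega)$ be a translated and dilated copy of one fixed nonnegative bump that equals one at the centre.

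Write $\phi_\omega$ for the mean of $\phi$ over $\omega$. The double integral defining the $H^{1/2}$ seminorm gives $\|\phi-\phi_\omega\|_\omega^2\lesssim\ell|\phi|_{H^{1/2}(\omega)}^2$. By the trace theorem,
\begin{equation}\label{eq:cells}
 \sum_{\omega\subset\Gamma}\|\phi-\phi_\omega\|_\omega^2\lesssim\ell\,\|\nabla\phi\|_{\Omega_\Gamma^\pm}^2\qquad\forall\phi\in H^1(\Omega_\Gamma^\pm).
\end{equation}
We call $\omega$ \emph{active} if it overlaps a fine facet. Then
\begin{equation}\label{eq:active}
 h_K\lesssim\ell\quad\text{for every element $K$ that meets $\omega\cup B_\omega$ with $\omega$ active.}
\end{equation}
Indeed, let $\tilde h$ be the continuous piecewise linear function whose value at a vertex is the largest adjacent element diameter. Then $\tilde h\simeq h_K$ on $K$ and $|\nabla\tilde h|\lesssim1$, and $\tilde h\lesssim\ell$ at some point of $\omega$.

\subsection{The HDG formulation of the interface problem}

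We use the method of \cite{RW17,RW22} with the trace pressures above: find $(\bs u,p,\bar p)\in\bs V_h\times Q_h\times\bar Q_h$ such that
\begin{equation}\label{eq:hdg}
 a_h(\bs u,\bs v)+b_h(p,\bar p;\bs v)+b_h(q,\bar q;\bs u)=(f,v)_\Omega\qquad\forall(\bs v,q,\bar q)\in\bs V_h\times Q_h\times\bar Q_h,
\end{equation}
where
\begin{align*}
 a_h(\bs u,\bs v):={}&(\rho u,v)_\Omega+\sum_K2\nu_K\bigl[(\varepsilon(u),\varepsilon(v))_K+\alpha h_K^{-1}\langle u-\bu,v-\bar v\rangle_{\partial K}\\
 &\hspace{3.3cm}-\langle\varepsilon(u)n,v-\bar v\rangle_{\partial K}-\langle u-\bu,\varepsilon(v)n\rangle_{\partial K}\bigr],\\
 b_h(q,\bar q;\bs v):={}&-\sum_K(q,\nabla\cdot v)_K+\sum_i\sum_{K\subset\Omega_i}\langle\bar q_i,(v-\bar v)\cdot n\rangle_{\partial K}.
\end{align*}
For $\alpha$ large, depending only on $k$ and the shape regularity, the discrete trace inequality on each element gives
\[
 \|\bs v\|_a^2:=a_h(\bs v,\bs v)\simeq\tn{\bs v}^2 .
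\]

Define $J:\bs V_h\to\bar Q_h$ by
\[
 (J\bs v)_i|_F:=\sum_{K\subset\Omega_i,\ F\subset\partial K}(v|_K-\bar v)\cdot n_K .
\]
Away from the interfaces $J\bs v$ is the normal jump of $v$. On an interface it has the two components $(v^\pm-\bar v)\cdot n^\pm$. Thus $J\bs v=0$ means that $v\in H_0(\dv;\Omega)$ and $v\cdot n_\Gamma=\bar v\cdot n_\Gamma$ on every interface. With
\[
 \|\bs v\|_\gamma^2:=\|\bs v\|_a^2+\sum_{F\in\cF_I}\gamma_F\|\bar v\cdot n_\Gamma\|_F^2,\qquad
 \|\bs v\|_c^2:=\|\rho^{1/2}v\|_\Omega^2+\sum_{F\in\cF_I}\gamma_F\|\bar v\cdot n_\Gamma\|_F^2,
\]
we have directly
\begin{equation}\label{eq:easy}
 \|J\bs v\|_*\lesssim\|\bs v\|_a,\qquad \|\bs v\|_c\lesssim\|\bs v\|_\gamma .
\end{equation}

The next lemma is the local solve that eliminates the pressure inside a phase. The simultaneous use of the two bounds in Theorem~\ref{thm:known}(i) follows \cite{MSW}.

\begin{lemma}\label{lem:local}
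Let $D$ be $\Omega$ or a phase, and let $q\in Q_h|_D$ have mean zero. There is $\bs v\in\bs V_h$, vanishing outside $D$ and with $\bar v=0$ on $\partial D$, such that
\[
 J\bs v=0,\qquad\nabla\cdot v=q\ \text{ in }D,\qquad|\bs v|_D\lesssim\|q\|_D,\qquad\|v\|_D\lesssim\|q\|_{-1,D}.
\]
\end{lemma}
\begin{proof}
Take $z$ from Theorem~\ref{thm:known}(i) and $v$ from (ii). Let $\Delta_K$ be the patch of $K$ in $D$. Then $\|z-v\|_K\lesssim\min\{\|z\|_{\Delta_K},h_K\|\nabla z\|_{\Delta_K}\}$, which gives the $L^2$ bound. Inverse and trace inequalities give
$\|\nabla v\|_K+h_K^{-1/2}\|v-z\|_{\partial K}\lesssim\|\nabla z\|_{\Delta_K}$.
On each facet let the normal component of $\bar v$ be that of $v$, and let its tangential component be the $L^2$ projection of that of $z$. Then $J\bs v=0$, $\bar v=0$ on $\partial D$, and $\|v-\bar v\|_F\le\|v-z\|_F$.
\end{proof}

\subsection{The matrix formulation}

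As in \cite{RW22}, eliminating the element pressure amounts to restricting the velocity to
\[
 \bs V_h^0:=V_h^0\times\bar V_h,\qquad V_h^0:=\{v\in V_h:\ \nabla\cdot v|_K=0\ \ \forall K\in\cT\}.
\]
The element pressure is recovered afterwards, one element at a time. Choose an element-wise basis of $V_h^0$. We use the same letters for functions and their coefficient vectors. The form $a_h$ on $\bs V_h^0$ and the pairing of $\bar q$ with $J\bs v$ have matrices
\[
 A=\begin{bmatrix}A_{uu}&A_{\bu u}^T\\A_{\bu u}&A_{\bu\bu}\end{bmatrix},\qquad B=\begin{bmatrix}B_u&B_{\bu}\end{bmatrix}.
\]
Static condensation of the block diagonal matrix $A_{uu}$ leaves a system for $(\bu,\bar p)$ with matrix
\begin{equation}\label{eq:cond}
 \bar{\mathbb A}:=\begin{bmatrix}\bar A&\bar B^T\\\bar B&-\bar C\end{bmatrix},
\end{equation}
where
\[
 \bar A:=A_{\bu\bu}-A_{\bu u}A_{uu}^{-1}A_{\bu u}^T,\qquad
 \bar B:=B_{\bu}-B_uA_{uu}^{-1}A_{\bu u}^T,\qquad
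 \bar C:=B_uA_{uu}^{-1}B_u^T .
\]
Let $G$ be the interface mass matrix, $\bar v^TG\bar v=\sum_{F\in\cF_I}\gamma_F\|\bar v\cdot n_\Gamma\|_F^2$, and put
\[
 A_G:=A+\diag(0,G),\qquad\bar A_G:=\bar A+G,\qquad\bar S:=BA_G^{-1}B^T=\bar C+\bar B\bar A_G^{-1}\bar B^T .
\]
The matrix $G$ will enter only the preconditioner. The system \eqref{eq:cond} is not changed.

\subsection{Matrix properties}

The normal traces of divergence-free fields in $[P_k(K)]^d$ are all the facet-wise $P_k$ functions on $\partial K$ with mean zero. Hence $B_u^T\bar q=0$ forces $\bar q$ to be constant in each phase, and $B_{\bu}^T\bar q=0$ makes these constants equal. We factor out this one constant. Then $B$ has full row rank, and pressure residuals $r$ are vectors that annihilate constants.

For symmetric positive-definite $X$ and $Y$ of full row rank,
\begin{equation}\label{eq:min}
 r^T(YX^{-1}Y^T)^{-1}r=\min\{x^TXx:\ Yx=r\}.
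\end{equation}
In particular,
\begin{equation}\label{eq:Smin}
 r^T\bar S^{-1}r=\min\{\|\bs v\|_\gamma^2:\ \bs v\in\bs V_h^0,\ B\bs v=r\},\qquad
 \bar v^T\bar A_G\bar v=\min_{v\in V_h^0}\|(v,\bar v)\|_\gamma^2 .
\end{equation}
The following form of Brezzi's argument holds for any positive semidefinite $G$.

\begin{lemma}\label{lem:abstract}
Suppose that $\bs v^TA_G\bs v\le c_0\,\bs v^TA\bs v$ whenever $B\bs v=0$. Then the eigenvalues of $\diag(\bar A_G,\bar S)^{-1}\bar{\mathbb A}$ satisfy $(4+2c_0)^{-1}\le|\lambda|\le2$.
\end{lemma}
\begin{proof}
We have $\bar A\le\bar A_G$, $\bar C\le\bar S$ and $|\bar p^T\bar B\bu|\le\|\bar p\|_{\bar S}\|\bu\|_{\bar A_G}$. This gives the upper bound.

For the lower bound, let $\bar{\mathbb A}(\bu,\bar p)=(\bar f,r)$. Undoing the condensation gives $\bs u=(u,\bu)$ with
\[
 A\bs u+B^T\bar p=\bs f:=(0,\bar f),\qquad B\bs u=r,
\]
and $\|\bs f\|_{A_G^{-1}}=\|\bar f\|_{\bar A_G^{-1}}$. Set $X:=\|\bar f\|_{\bar A_G^{-1}}+\|r\|_{\bar S^{-1}}$. Let $\bs u_r$ solve $B\bs u_r=r$ with $\|\bs u_r\|_{A_G}=\|r\|_{\bar S^{-1}}$, and let $\bs u_0:=\bs u-\bs u_r$. Since $B\bs u_0=0$ and $0\le A\le A_G$,
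\[
 \|\bs u_0\|_{A_G}^2\le c_0\,\bs u_0^TA\bs u_0=c_0\,\bs u_0^T(\bs f-A\bs u_r)\le c_0X\|\bs u_0\|_{A_G}.
\]
Hence $\|\bu\|_{\bar A_G}\le\|\bs u\|_{A_G}\le(1+c_0)X$ and $\|\bar p\|_{\bar S}=\|\bs f-A\bs u\|_{A_G^{-1}}\le(2+c_0)X$.
\end{proof}

\section{Preconditioning}\label{sec:prec}

By Lemma~\ref{lem:abstract}, two things remain to be done. We must show that $G$ is controlled by $A$ on divergence-free velocities, and we must find a practical equivalent of $\bar S^{-1}$.

\subsection{Block preconditioner}

The trace pressure mass matrix is defined by
\[
 \bar q^T\bar M\bar q=\sum_i\sum_{F\in\cF_i}\nu_i^{-1}h_F\|\bar q_i\|_F^2,
\]
so that $r^T\bar M^{-1}r=\|J\bs v\|_*^2$ for $r=B\bs v$. Let $M_\rho$ be the matrix of $(\rho u,v)_\Omega$ on $V_h^0$. Then
\[
 \bar L:=B_uM_\rho^{-1}B_u^T
\]
is the hybridized mixed discretization of the Neumann operators $-\rho_i^{-1}\Delta$ on the separate phases.

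Let $T$ map $\bar v$ to the coefficients of $\bar v\cdot n_\Gamma$ on $\cF_I$. Then $G=T^TG_nT$ and $B_{\bu}=B_nT$, where $G_n$ is positive-definite. Define
\[
 \cG_v:=\{\Gamma\in\cG:\ \nu_\Gamma>\rho_\Gamma H_\Gamma^2\},\qquad
 \cG_c:=\{\Gamma\in\cG_v:\ \Omega_\Gamma^+\text{ has more than one interface}\}.
\]
The net flux through $\Gamma$ is $\Phi_\Gamma(\bs v):=\int_\Gamma\bar v\cdot n_\Gamma$. Let $\Phi$ be the matrix with $\Phi T\bar v=(\Phi_\Gamma(\bs v))_{\Gamma\in\cG_c}$. We set
\begin{equation}\label{eq:L}
 Z:=\bigl(\Phi T\bar A_G^{-1}T^T\Phi^T\bigr)^{-1},\qquad
 \bar L_\gamma:=\bar L+B_n\bigl(G_n+\Phi^TZ\Phi\bigr)^{-1}B_n^T .
\end{equation}
For two phases $\cG_c$ is empty, $Z$ is absent, and simply
\begin{equation}\label{eq:L2}
 \bar q^T\bar L_\gamma\bar q=\bar q^T\bar L\bar q+\sum_{F\in\cF_I}\gamma_F^{-1}\|\bar q^+-\bar q^-\|_F^2 .
\end{equation}
In general, \eqref{eq:min} and \eqref{eq:Smin} give
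\begin{align}
 \mu^TZ\mu&=\min\{\|\bs y\|_\gamma^2:\ \bs y\in\bs V_h^0,\ \Phi T\bar y=\mu\},\label{eq:Zmin}\\
 r^T\bar L_\gamma^{-1}r&=\min\{\|\bs w\|_c^2+\|\Phi T\bar w\|_Z^2:\ \bs w\in\bs V_h^0,\ B\bs w=r\}.\label{eq:Lmin}
\end{align}

The first lemma bounds the flux of a divergence-free velocity. Its oscillation is controlled from the more viscous side, and its local moments from the denser side.

\begin{lemma}\label{lem:coercive}
If $\bs v\in\bs V_h^0$ and $J\bs v=0$, then $\|\bs v\|_\gamma\lesssim\|\bs v\|_a$.
\end{lemma}
\begin{proof}
Here $v\in H_0(\dv;\Omega)$ and $\nabla\cdot v=0$. Fix $\Gamma$, write $\ell=\ell_\Gamma$ and $g=\bar v\cdot n_\Gamma=v\cdot n_\Gamma$, and let $\Omega^*$ be a side of $\Gamma$ on which $\rho=\rho_\Gamma$. We show that
\begin{equation}\label{eq:flux}
 \ell\|g\|_\Gamma^2\lesssim\|v\|_{\Omega^*}^2+\ell^2|\bs v|_{\Omega_\Gamma^+}^2 .
\end{equation}
Multiplying by $\rho_\Gamma$ and using \eqref{eq:gamma2} and $\rho_\Gamma\ell^2\le\nu_\Gamma$ then proves the lemma.

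Inactive cells are covered by facets with $h_F>\ell$. By the discrete trace inequality, they contribute at most $\sum_{F\subset\Gamma}h_F\|g\|_F^2\lesssim\|v\|_{\Omega^*}^2$.

Let $\omega$ be active. Let $a$ be an affine function on $\omega$, extended constantly in the normal direction. Since $v$ is divergence-free,
\[
 \Bigl|\int_\omega g\,\psi_\omega a\Bigr|=\Bigl|\int_{B_\omega\cap\Omega^*}v\cdot\nabla(\psi_\omega a)\Bigr|\lesssim\ell^{-1/2}\|v\|_{B_\omega\cap\Omega^*}\|a\|_\omega .
\]
By scaling, $\|a\|_\omega^2\lesssim\int_\omega\psi_\omega a^2=\int_\omega g\psi_\omega a+\int_\omega(a-g)\psi_\omega a$. Therefore
\begin{equation}\label{eq:cellflux}
 \|g\|_\omega\lesssim\|g-a\|_\omega+\ell^{-1/2}\|v\|_{B_\omega\cap\Omega^*}.
\end{equation}
Take $\tilde v$ and $\xi$ from \eqref{eq:korn} on $\Omega_\Gamma^+$, and choose $a=(\xi+(\tilde v-\xi)_\omega)\cdot n_\Gamma$. Then
\[
 \|g-a\|_\omega\le\|v^+-\tilde v\|_\omega+\|(\tilde v-\xi)-(\tilde v-\xi)_\omega\|_\omega .
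\]
We use \eqref{eq:active} for the first term and \eqref{eq:cells} for the second. With \eqref{eq:korn}, the sum of $\|g-a\|_\omega^2$ over the active cells is $\lesssim\ell|\bs v|_{\Omega_\Gamma^+}^2$. The balls are disjoint, so \eqref{eq:cellflux} gives \eqref{eq:flux}.
\end{proof}

To bound $\bar S^{-1}$ we must turn a velocity that is only bounded in $\|\cdot\|_c$ into one of bounded energy with the same jumps. We first remove the jumps locally. For $F\subset\partial K$ and $\mu\in P_k(F)$, let $R_{K,F}\mu\in[P_k(K)]^d$ have outward normal trace $\mu$ on $F$ and all other Brezzi--Douglas--Marini (BDM) degrees of freedom zero. We extend it by zero. Scaling gives
\begin{equation}\label{eq:R}
 \tn{(R_{K,F}\mu,0)}^2\lesssim(\nu_Kh_F^{-1}+\rho_Kh_F)\|\mu\|_F^2 .
\end{equation}

\begin{lemma}\label{lem:jumps}
For every $\bs w\in\bs V_h^0$ there is $\bs e\in\bs V_h$ with
\[
 J\bs e=J\bs w,\qquad\|\bs e\|_\gamma\lesssim\|J\bs w\|_*+\|\bs w\|_c,\qquad w^c:=w-e\in H_0(\dv;\Omega).
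\]
On interfaces, $w^c\cdot n_\Gamma$ equals $\bar w\cdot n_\Gamma$ on the fine facets and zero on the others.
\end{lemma}
\begin{proof}
We take $\bs e$ to be a sum of one contribution per facet. Throughout we use $h_F\|w|_K\|_F^2\lesssim\|w\|_K^2$.

If $F\notin\cF_I$, take $(R_{K,F}(J\bs w),0)$ for one adjacent element $K$. The coefficients agree on the elements adjacent to $F$. Hence the two terms in \eqref{eq:R} are bounded by the local parts of $\|J\bs w\|_*^2$ and $\|\rho^{1/2}w\|_\Omega^2$.

Now let $F\subset\Gamma$, with adjacent elements $K^\pm$. Put $s=\bar w\cdot n_\Gamma$ and $j^\pm=(w^\pm-\bar w)\cdot n^\pm$. If $F$ is fine, take $(\sum_\pm R_{K^\pm,F}j^\pm,0)$. Since $\rho^\pm h_F\le\gamma_F$, its squared norm is bounded by a multiple of
\begin{equation}\label{eq:facetcost}
 \sum_\pm\bigl(\nu^\pm h_F^{-1}\|j^\pm\|_F^2+\rho^\pm\|w\|_{K^\pm}^2\bigr)+\gamma_F\|s\|_F^2 .
\end{equation}
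If $F$ is not fine, take $(\sum_\pm R_{K^\pm,F}(w^\pm\cdot n^\pm),\,s\,n_\Gamma)$, with the second entry supported on $F$. Now $\nu^\pm h_F^{-1}\le\gamma_F$ and $\|w^\pm\cdot n^\pm\|_F\le\|j^\pm\|_F+\|s\|_F$, so \eqref{eq:facetcost} is again a bound.

In each case $J\bs e=J\bs w$ on $F$, and $w^c$ has the stated normal trace. Each element is involved in at most $d+1$ contributions, so the bounds can be summed.
\end{proof}

The next lemma is the main step. Only the cell averages of the flux are carried across an interface. Everything else is absorbed inside the phases.

\begin{lemma}\label{lem:lift}
For every $\bs w\in\bs V_h^0$ there is $\bs v\in\bs V_h^0$ with $J\bs v=J\bs w$ and
\[
 \|\bs v\|_\gamma^2\lesssim\Lambda^2:=\|J\bs w\|_*^2+\|\bs w\|_c^2+\sum_{\Gamma\in\cG_v}\nu_\Gamma H_\Gamma^{-d}|\Phi_\Gamma(\bs w)|^2 .
\]
\end{lemma}
\begin{proof}
Take $\bs e$ and $w^c$ from Lemma~\ref{lem:jumps}, and let $g=w^c\cdot n_\Gamma$ on the interfaces. On each element $\nabla\cdot w^c=-\nabla\cdot e$, and $g$ is supported on fine facets. Hence, by \eqref{eq:gamma2},
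\begin{equation}\label{eq:wc}
 \|\nu^{1/2}\nabla\cdot w^c\|_\Omega^2+\|\rho^{1/2}w^c\|_\Omega^2+\sum_\Gamma\rho_\Gamma\ell_\Gamma\|g\|_\Gamma^2\lesssim\Lambda^2 .
\end{equation}

\emph{Step 1: transport across the interfaces.} If $\Gamma\notin\cG_v$, set
\[
 z_\Gamma:=\sum_{\omega\subset\Gamma}\frac{\int_\omega g}{\int_\omega\psi_\omega}\,\psi_\omega n_\omega,
\]
where $n_\omega$ is the constant value of $n_\Gamma$ on $\omega$. If $\Gamma\in\cG_v$, then $\ell_\Gamma=H_\Gamma$, all facets of $\Gamma$ are fine, and $\int_\Gamma g=\Phi_\Gamma(\bs w)$. In this case pick one cell $\omega$ and set
\[
 z_\Gamma:=\frac{\int_\Gamma g}{\int_\omega\psi_\omega}\,\psi_\omega n_\omega .
\]
In both cases only active cells contribute, and scaling gives
\begin{equation}\label{eq:z}
 \ell_\Gamma^{-1}\|z_\Gamma\|_\Omega^2+\ell_\Gamma\|\nabla z_\Gamma\|_\Omega^2+\|z_\Gamma\|_\Gamma^2\lesssim\|g\|_\Gamma^2 .
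\end{equation}
If $\Gamma\notin\cG_v$, then $\nu_\Gamma=\rho_\Gamma\ell_\Gamma^2$, so $\nu_\Gamma\|\nabla z_\Gamma\|_\Omega^2\lesssim\rho_\Gamma\ell_\Gamma\|g\|_\Gamma^2$. If $\Gamma\in\cG_v$, then $\nu_\Gamma\|\nabla z_\Gamma\|_\Omega^2\lesssim\nu_\Gamma H_\Gamma^{-d}|\Phi_\Gamma(\bs w)|^2$.

Let $z=\sum_\Gamma z_\Gamma$. Let $z_h$ be its canonical BDM interpolant, and let $\bar z_h=\Pi z$, where $\Pi$ is the facet-wise $L^2$ projection onto $P_k$. Then $z_h\cdot n=\bar z_h\cdot n$ on every facet, so $J\bs z_h=0$. On each element,
\[
 |\bs z_h|_K\lesssim\|\nabla z\|_K,\qquad\|z_h\|_K\lesssim\|z\|_K+h_K\|\nabla z\|_K .
\]
On the support of $z_\Gamma$ we have $\nu\le\nu_\Gamma$, $\rho\le\rho_\Gamma$ and, by \eqref{eq:active}, $h_K\lesssim\ell_\Gamma$. With \eqref{eq:gamma2}, \eqref{eq:wc} and \eqref{eq:z} we obtain
\begin{equation}\label{eq:zh}
 \|\bs z_h\|_\gamma\lesssim\Lambda .
\end{equation}

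\emph{Step 2: the remaining flux is small.} Let $\Omega_i$ be either side of $\Gamma$. We claim that
\begin{equation}\label{eq:resflux}
 \Bigl|\int_\Gamma(g-z_h\cdot n_\Gamma)\phi\Bigr|\lesssim\ell_\Gamma^{1/2}\|g\|_\Gamma\|\nabla\phi\|_{\Omega_i}\qquad\forall\phi\in H^1(\Omega_i).
\end{equation}
If $\Gamma\in\cG_v$, then $g-z_h\cdot n_\Gamma$ has mean zero on $\Gamma$ and $L^2$ norm $\lesssim\|g\|_\Gamma$. The claim follows from the trace and Poincar\'e inequalities on $\Omega_i$. If $\Gamma\notin\cG_v$, then $g-z\cdot n_\Gamma$ has mean zero on each cell, and
\[
 \int_\Gamma(g-z_h\cdot n_\Gamma)\phi=\sum_{\omega\subset\Gamma}\int_\omega(g-z\cdot n_\Gamma)(\phi-\phi_\omega)+\int_\Gamma z\cdot n_\Gamma\,(\phi-\Pi\phi).
\]
The first term is bounded by \eqref{eq:cells} and \eqref{eq:z}. For the second we use $\|\phi-\Pi\phi\|_F\lesssim h_F^{1/2}\|\nabla\phi\|_K$, together with $h_F\lesssim\ell_\Gamma$ on the support of $z_\Gamma$. This proves \eqref{eq:resflux}.

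\emph{Step 3: elimination inside the phases.} Let $q_i:=\nabla\cdot(w^c-z_h)|_{\Omega_i}$. Integration by parts and \eqref{eq:resflux} show that $q_i$ has mean zero and that
\[
 \|q_i\|_{-1,\Omega_i}^2\lesssim\|w^c-z_h\|_{\Omega_i}^2+\sum_{\Gamma\subset\partial\Omega_i}\ell_\Gamma\|g\|_\Gamma^2 .
\]
Since $\rho_i\le\rho_\Gamma$ for $\Gamma\subset\partial\Omega_i$, the bounds \eqref{eq:wc} and \eqref{eq:zh} yield
\[
 \sum_i\bigl(\nu_i\|q_i\|_{\Omega_i}^2+\rho_i\|q_i\|_{-1,\Omega_i}^2\bigr)\lesssim\Lambda^2 .
\]
Let $\bs v_i$ be given by Lemma~\ref{lem:local} for $q_i$ on $\Omega_i$. Its trace velocity vanishes on the interfaces, so $\|\sum_i\bs v_i\|_\gamma\lesssim\Lambda$. Finally set
\[
 \bs v:=\bs e+\bs z_h+\sum_i\bs v_i .
\]
Then $J\bs v=J\bs e=J\bs w$, and on each element $\nabla\cdot v=\nabla\cdot e+\nabla\cdot w^c=0$.
\end{proof}

\begin{lemma}\label{lem:equiv}
For all pressure residuals $r$,
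\[
 r^T\bar S^{-1}r\simeq r^T\bigl(\bar M^{-1}+\bar L_\gamma^{-1}\bigr)r .
\]
\end{lemma}
\begin{proof}
Let $\bs v$ be the minimizer in \eqref{eq:Smin}. By \eqref{eq:easy} and \eqref{eq:Zmin},
\[
 \|J\bs v\|_*^2+\|\bs v\|_c^2+\|\Phi T\bar v\|_Z^2\lesssim\|\bs v\|_\gamma^2 .
\]
By \eqref{eq:Lmin}, this bounds the right-hand side of the lemma by the left.

Conversely, let $\bs w$ be the minimizer in \eqref{eq:Lmin}, and let $\bs y$ be the minimizer in \eqref{eq:Zmin} for $\mu=\Phi T\bar w$. Put $\bs w':=\bs w-\bs y$. By \eqref{eq:easy},
\[
 \|\bs y\|_\gamma^2+\|J\bs w'\|_*^2+\|\bs w'\|_c^2\lesssim r^T\bigl(\bar M^{-1}+\bar L_\gamma^{-1}\bigr)r .
\]
We have $\Phi_\Gamma(\bs w')=0$ for $\Gamma\in\cG_c$. If $\Gamma\in\cG_v\setminus\cG_c$, then $\Gamma$ is the only interface of $\Omega_i=\Omega_\Gamma^+$. As $w'$ is divergence-free on each element,
\[
 \Phi_\Gamma(\bs w')=-\sum_{F\in\cF_i}\int_F(J\bs w')_i .
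\]
The Cauchy--Schwarz inequality and $\sum_{F\in\cF_i}h_F|F|\lesssim H_\Gamma^d$ give
\[
 \nu_\Gamma H_\Gamma^{-d}|\Phi_\Gamma(\bs w')|^2\lesssim\sum_{F\in\cF_i}\nu_ih_F^{-1}\|(J\bs w')_i\|_F^2 .
\]
Lemma~\ref{lem:lift} therefore provides $\bs v'\in\bs V_h^0$ with $J\bs v'=J\bs w'$ and $\|\bs v'\|_\gamma\lesssim\|J\bs w'\|_*+\|\bs w'\|_c$. The velocity $\bs v'+\bs y$ is admissible in \eqref{eq:Smin} and satisfies the required bound.
\end{proof}

\begin{theorem}[A uniform preconditioner for the condensed interface problem]\label{thm:main}
Let $\bar{\mathbb A}$ be the matrix \eqref{eq:cond}, let $\bar L_\gamma$ be given by \eqref{eq:L}, and let $\bar R$ be symmetric with $\bar R\simeq\bar A+G$. Define
\begin{equation}\label{eq:P}
 \mathbb P^{-1}:=\begin{bmatrix}\bar R^{-1}&0\\0&\bar M^{-1}+\bar L_\gamma^{-1}\end{bmatrix}.
\end{equation}
There are constants $0<C_1\le C_2$, independent of the mesh size and of $\nu_1,\dots,\nu_N$ and $\rho_1,\dots,\rho_N$, such that every eigenvalue of $\mathbb P^{-1}\bar{\mathbb A}$ lies in $[-C_2,-C_1]\cup[C_1,C_2]$.
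\end{theorem}
\begin{proof}
Lemmas~\ref{lem:abstract} and~\ref{lem:coercive} give the result for $\diag(\bar A_G,\bar S)$, and $\mathbb P\simeq\diag(\bar A_G,\bar S)$ by Lemma~\ref{lem:equiv}. The extreme values of $|\lambda|$ are determined by
\[
 \max|\lambda|=\sup_x\frac{|x^T\bar{\mathbb A}x|}{x^T\mathbb Px},\qquad
 \max|\lambda|^{-1}=\sup_y\frac{|y^T\bar{\mathbb A}^{-1}y|}{y^T\mathbb P^{-1}y}.
\]
They therefore change by bounded factors only.
\end{proof}

Preconditioned MINRES thus reduces the residual by a prescribed factor in a number of steps that is bounded independently of the mesh, the time step and all coefficients.

\subsection{Choosing $\bar R$}

The matrix $\bar A$ is built from divergence-free liftings. This constraint can be dropped in the preconditioner. Let $\bar A_1$ be the matrix obtained by condensing $a_h$ over the whole space $V_h$. It is the usual condensed HDG matrix of the operator $\rho-\nabla\cdot(2\nu\varepsilon(\cdot))$.

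\begin{lemma}
We have $\bar A\simeq\bar A_1$. Hence $\bar R=\bar A_1+G$ is admissible in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
The two quadratic forms are the minima of $\|(v,\bar v)\|_a^2$ over $v\in V_h^0$ and over $v\in V_h$, so $\bar A_1\le\bar A$. Given $v\in V_h$, let $v^0|_K$ be the $L^2(K)$ projection of $v$ onto the rigid motions. Then $v^0\in V_h^0$, $\varepsilon(v^0)=0$ and $\|v^0\|_K\le\|v\|_K$. Korn's inequality on $K$ gives $h_K^{-1}\|v-v^0\|_{\partial K}^2\lesssim\|\varepsilon(v)\|_K^2$. Hence $\tn{(v^0,\bar v)}\lesssim\tn{(v,\bar v)}$.
\end{proof}

Applying $\mathbb P^{-1}$ therefore requires one vector and one scalar second-order elliptic solve, and the inversion of a facet-wise mass matrix. Each may be replaced by a spectrally equivalent operator. By \eqref{eq:Lmin}, $\bar R$ may also replace $\bar A_G$ in the definition of $Z$. The term $\Phi^TZ\Phi$ changes $\bar L_\gamma$ by a matrix of rank at most $|\cG_c|$. With the Woodbury identity, it costs one velocity solve and one scalar solve per interface in $\cG_c$ during the setup.

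\subsection{Two phases without the interface terms}

Let $N=2$ and $\nu_1\ge\nu_2$. Setting $\gamma_F=0$ gives the HDG form of the preconditioner of \cite{OPR}. Its velocity block is $\bar A$, and it approximates the inverse of $\bar S_0:=BA^{-1}B^T$ by $\bar M^{-1}+\bar L_0^{-1}$, where
\[
 r^T\bar L_0^{-1}r:=\min\{\|\rho^{1/2}w\|_\Omega^2:\ \bs w\in\bs V_h^0,\ B\bs w=r\}.
\]
Here $\bar L_0^{-1}$ denotes the solution operator of the hybridized mixed method for $-\nabla\cdot(\rho^{-1}\nabla p)$ with a single-valued trace pressure.

\begin{theorem}\label{thm:classical}
With $\theta$ as in \eqref{eq:theta},
\[
 r^T(\bar M^{-1}+\bar L_0^{-1})r\lesssim r^T\bar S_0^{-1}r\lesssim\theta\,r^T(\bar M^{-1}+\bar L_0^{-1})r .
\]
In particular, the standard preconditioner is uniform if $\rho_1\ge\rho_2$.
\end{theorem}
\begin{proof}
The first inequality follows from \eqref{eq:min} and \eqref{eq:easy}. For the second, given $\bs w\in\bs V_h^0$, we must find $\bs v\in\bs V_h^0$ with $J\bs v=J\bs w$ and
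\begin{equation}\label{eq:goal}
 \tn{\bs v}^2\lesssim\theta\bigl(\|J\bs w\|_*^2+\|\rho^{1/2}w\|_\Omega^2\bigr).
\end{equation}
If $\rho_1<\rho_2$, raise either $\rho_1$ to $\rho_2$ or $\nu_2$ to $\nu_1$, whichever needs the smaller factor. This does not decrease $\tn{\cdot}$, and it increases the bracket in \eqref{eq:goal} by at most the factor $\theta$. After relabelling, we may therefore assume $\nu_1\ge\nu_2$ and $\rho_1\ge\rho_2$, so that $\theta=1$.

We first remove the jumps. Away from $\Gamma$, define $\bs e$ as in Lemma~\ref{lem:jumps}. On $F\subset\Gamma$, with $+$ denoting $\Omega_1$, take
\[
 \bigl(R_{K^-,F}(w^+\cdot n^++w^-\cdot n^-),\ ((\bar w-w^+)\cdot n_\Gamma)\,n_\Gamma\bigr).
\]
Then $J\bs e=J\bs w$ and $w^c:=w-e\in H_0(\dv;\Omega)$. Both coefficients are smaller on $K^-$, so \eqref{eq:R} gives, with $q:=\nabla\cdot w^c$,
\begin{equation}\label{eq:e2}
 \tn{\bs e}^2+\|\nu^{1/2}q\|_\Omega^2+\|\rho^{1/2}w^c\|_\Omega^2\lesssim\|J\bs w\|_*^2+\|\rho^{1/2}w\|_\Omega^2 .
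\end{equation}

Let $I$ be the piecewise linear Cl\'ement operator on $\Omega_2$ whose vertex values are patch averages. Let $E\phi$ be the extension of $I\phi$ to $\Omega$ by Stein's operator \cite{Stein}, applied after subtracting the mean, which is then added back. Thus $E1=1$, and $E$ is bounded in $L^2$ and in the $H^1$ seminorm. Define $s\in L^2(\Omega_2)$ by
\[
 (s,\phi)_{\Omega_2}=(q,E\phi)_{\Omega_1}\qquad\forall\phi\in L^2(\Omega_2).
\]
Then $\|s\|_{\Omega_2}\lesssim\|q\|_{\Omega_1}$. Moreover $s$ is piecewise constant, because $E\phi$ depends only on the element means of $\phi$.

Split $q=q_1+q_2$, where $q_1=q$ on $\Omega_1$ and $q_1=-s$ on $\Omega_2$. Then $q_2$ vanishes on $\Omega_1$. For $\phi$ in $H^1(\Omega)$ and in $H^1(\Omega_2)$, respectively,
\begin{align*}
 (q_1,\phi)_\Omega&=(q,\phi-E\phi)_{\Omega_1}=-(w^c,\nabla(\phi-E\phi))_{\Omega_1}+\int_\Gamma w^c\cdot n_\Gamma\,(\phi-I\phi),\\
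 (q_2,\phi)_{\Omega_2}&=(q,\phi-I\phi)_{\Omega_2}-(w^c,\nabla E\phi)_\Omega .
\end{align*}
Both functions therefore have mean zero. The Cl\'ement estimates, together with the inverse inequalities $h_F^{1/2}\|w^c\cdot n\|_F+h_K\|q\|_K\lesssim\|w^c\|_K$, give
\[
 \|q_1\|_{-1,\Omega}\lesssim\|w^c\|_{\Omega_1},\qquad\|q_2\|_{-1,\Omega_2}\lesssim\|w^c\|_\Omega .
\]
Apply Lemma~\ref{lem:local} to $q_1$ on $\Omega$ and to $q_2$ on $\Omega_2$. The resulting velocities satisfy
\[
 \tn{\bs v_1}^2\lesssim\nu_1\|q\|_{\Omega_1}^2+\rho_1\|w^c\|_{\Omega_1}^2,\qquad
 \tn{\bs v_2}^2\lesssim\nu_2\|q\|_\Omega^2+\rho_2\|w^c\|_\Omega^2 .
\]
By \eqref{eq:e2}, $\bs v:=\bs e+\bs v_1+\bs v_2\in\bs V_h^0$ satisfies \eqref{eq:goal}. The last assertion follows from Lemma~\ref{lem:abstract} with $G=0$.
\end{proof}

\section{Examples}\label{sec:ex}

The examples in this section are analytical. We report no computations.

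\subsection{Opposite jumps}

The factor $\theta$ in Theorem~\ref{thm:classical} cannot be improved. Let $\Omega=(-1,1)^d$, $\Omega_1=\Omega\cap\{x_d<0\}$, $\Omega_2=\Omega\cap\{x_d>0\}$, and
\begin{equation}\label{eq:example}
 \nu_1=\rho_2=1,\qquad\nu_2=\rho_1=\delta\in(0,1),
\end{equation}
so that $\theta=1/\delta$.

\begin{proposition}
On every fitted mesh there is $c>0$, independent of $\delta$, such that the condition number of $(\bar M^{-1}+\bar L_0^{-1})\bar S_0$ is at least $c/\delta$.
\end{proposition}
\begin{proof}
In this proof constants may depend on the mesh. Choose a facet $F\subset\Gamma$, its element $K\subset\Omega_1$, and a nonzero $g\in P_1(F)$ with mean zero. Let $w\in[P_1(K)]^d$ have normal trace $g$ on $F$ and zero on the other facets. Its divergence is constant and has mean zero, so it vanishes. Extend $w$ by zero, and let $\bar w=g\,n_\Gamma$ on $F$ and $\bar w=0$ elsewhere.

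Then $J\bs w$ is nonzero only in its $\Omega_2$ component. Hence $r=B\bs w$ satisfies $r^T(\bar M^{-1}+\bar L_0^{-1})r\lesssim\delta$. On the other hand, $\|\bs v\|_a^2\gtrsim|\bs v|_{\Omega_1}^2+\|v\|_{\Omega_2}^2$ for every $\bs v$. Because of the boundary condition on $\partial\Omega_1\cap\partial\Omega$, the right-hand side vanishes only if $v=0$ and $\bar v|_\Gamma=0$. It therefore dominates the squared Euclidean norm of $B\bs v$, and so $r^T\bar S_0^{-1}r\gtrsim1$.

For $r'=B(0,\bar w)$ we have instead $r'^T\bar S_0^{-1}r'\le\|(0,\bar w)\|_a^2\lesssim1$ and $r'^T\bar M^{-1}r'\gtrsim1$. The two Rayleigh quotients differ by a factor $\gtrsim1/\delta$.
\end{proof}

For the same data, Theorem~\ref{thm:main} gives bounds independent of $\delta$ and of the mesh, with $\gamma_F=\min\{1,1/h_F\}$ in \eqref{eq:L2}.

\subsection{Many phases}

Suppose that disjoint drops lie in a surrounding fluid that is less viscous than each of them. Every drop has only one interface, so $\cG_c$ is empty. The simple form \eqref{eq:L2} then applies for arbitrary densities. The same is true for any configuration once the time step is so small that $\nu_\Gamma\le\rho_\Gamma H_\Gamma^2$ on all interfaces.

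For a checkerboard, or any partition with cross points, Theorem~\ref{thm:main} needs no monotonicity condition and contains no logarithmic factor. The estimates in its proof are invariant under dilation, and each involves only one phase and its neighbours. Consequently, if the phases are the elements of a shape-regular coarse mesh, the constants are also independent of $N$.

\section{Conclusions}\label{sec:concl}

The standard preconditioner for the two-phase generalized Stokes problem is uniform when viscosity and density jump in the same direction. When they jump in opposite directions, the condition number for the HDG method can be as large as the smaller of the two contrasts. Eliminating the pressure inside the elements and inside the phases shows what is missing: an interface mass matrix with the weight \eqref{eq:gamma}. With this term, and a low-rank correction when there are more than two phases, the condensed HDG system is preconditioned uniformly in the mesh size and in all coefficients.

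The constants depend on the polynomial degree and on the geometry of the interfaces, which we have taken to be polyhedral and resolved by the mesh. As usual for block preconditioners, we assume spectrally equivalent solvers for the two elliptic blocks. We have not analysed particular multigrid methods for them.

\appendix
\section{The continuous problem}\label{app}

The dichotomy for the standard preconditioner is not caused by the discretization. Let $N=2$ and $\nu_1\ge\nu_2$. For $q\in L^2(\Omega)$ with mean zero, the inverse Schur complement of \eqref{eq:stokes} and the preconditioner of \cite{OPR} have the quadratic forms
\begin{align*}
 \sigma(q)&:=\min\bigl\{2\|\nu^{1/2}\varepsilon(v)\|_\Omega^2+\|\rho^{1/2}v\|_\Omega^2:\ v\in[H_0^1(\Omega)]^d,\ \nabla\cdot v=q\bigr\},\\
 \pi(q)&:=\|\nu^{1/2}q\|_\Omega^2+\min\bigl\{\|\rho^{1/2}w\|_\Omega^2:\ w\in H_0(\dv;\Omega),\ \nabla\cdot w=q\bigr\}.
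\end{align*}

\begin{proposition}
We have $\pi(q)\lesssim\sigma(q)\lesssim\theta\,\pi(q)$. For the data \eqref{eq:example} and small $\delta$, the ratio of the supremum to the infimum of $\sigma/\pi$ is $\gtrsim\delta^{-1/2}$.
\end{proposition}
\begin{proof}
For the first bound take $w=v$. For the second, repeat the proof of Theorem~\ref{thm:classical} with $w^c$ the minimizer in $\pi(q)$, with $\bs e=0$, with $I$ the identity, and with Theorem~\ref{thm:known}(i) in place of Lemma~\ref{lem:local}. The terms containing $\phi-I\phi$ vanish, so no inverse inequality is needed.

For the example, fix a divergence-free $u\in[C_c^\infty(\Omega)]^d$ with $g:=u_d|_\Gamma\not\equiv0$. Let $\eta=\delta^{1/2}$. Let $\chi(x_d)$ be one for $x_d\le0$, zero for $x_d\ge\eta$, and linear in between. Set $w=\chi u$. Then $q=\nabla\cdot w$ equals $-u_d/\eta$ for $0<x_d<\eta$ and vanishes elsewhere, so
\[
 \pi(q)\lesssim\delta/\eta+\delta+\eta\lesssim\delta^{1/2}.
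\]
Let $\phi(x)=g(x_1,\dots,x_{d-1})$. Then $(q,\phi)_{\Omega_2}\to-\|g\|_\Gamma^2$ as $\delta\to0$. If $v\in[H_0^1(\Omega)]^d$ and $\nabla\cdot v=q$, then integration by parts on $\Omega_2$ and Korn's inequality on $\Omega_1$ give
\[
 |(q,\phi)_{\Omega_2}|\lesssim\|v\|_{\Omega_2}+\|v\|_\Gamma\lesssim\|v\|_{\Omega_2}+\|\varepsilon(v)\|_{\Omega_1}.
\]
Hence $\sigma(q)\gtrsim1$ for small $\delta$, and $\sigma(q)/\pi(q)\gtrsim\delta^{-1/2}$. Finally, for a fixed nonzero $q'=\nabla\cdot v'$ with $v'\in[C_c^\infty(\Omega_1)]^d$, we have $\sigma(q')\lesssim1\lesssim\pi(q')$.
\end{proof}

\end{document}
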